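# Subexponential transmission through polaron band gaps in waveguide quantum optomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a single photon crosses an array of $N$ optically trapped atoms coupled to a waveguide, with quantized atomic motion and no restriction on the number of phonons. Approximate treatments predict polaron band gaps, and frozen atomic positions lead to Anderson localization. We prove that neither effect attenuates light exponentially, at any nonzero trap frequency and optomechanical coupling. For the Holstein-type Hamiltonian used previously, the transmission of a lossy array obeys the exact asymptotic law $\ln(1/T_N)\sim[3\gamma\Gamma_0N\ln^2N/(2\Omega^2)]^{1/3}$. Here $\gamma$ is the loss rate, $\Gamma_0$ the radiative rate and $\Omega$ the trap frequency. That Hamiltonian omits the recoil of backscattering. With the recoil restored, the exponent of $N$ is at most $1/3$ at every frequency, with or without loss, and at most $1/5$ for typical frequencies and lattice periods.

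## I. Introduction

Waveguide quantum electrodynamics (WQED) deals with emitters that interact through a one-dimensional photonic mode [1,2]. In a periodic array, photons and atomic excitations combine into polaritons. Their spectrum has a band gap, within which transmission falls exponentially with the array length. Ordered arrays of cold atoms have been realized along optical nanofibers [3].

Trapped atoms also move, and a scattered photon can change their vibrational state. This optomechanical interaction has been studied for one atom [4] and for atomic pairs [5], and it can drive self-organization [6]. If the motion is replaced by frozen random displacements, light becomes Anderson localized [7,8].

Long arrays with quantized motion have been treated approximately. Ilin, Solntsev and Iorsh [7] mapped the problem onto a Holstein model and applied the momentum average approximation [9]. They found new polaron band gaps and weakly dispersive in-gap states, and asked whether phonons can localize the polaron. Nielsen *et al.* [10] developed a one-phonon theory in the Lamb-Dicke regime and found that transport can be more robust than frozen disorder suggests. Neither approach controls its error at arbitrary coupling or determines how much light crosses a long array.

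In this Article, we address that problem with no expansion in the coupling and no phonon cutoff. We find the exact attenuation law of the Hamiltonian of Ref. [7] in the presence of loss. We then restore the recoil of backscattered photons and prove that exponential attenuation is absent at every frequency.

Related effects are known elsewhere. Phonons enhance subgap tunneling in molecular wires [11]. Resonance radiation escapes thick gases by frequency redistribution [12], and broadband photons violate Beer's law through their spectral wings [13]. Here the input is monochromatic, the temperature is zero, and all interference is retained. Our proofs use the multichannel formulation of inelastic scattering [14], exponential weights in the spirit of Combes and Thomas [15], and subharmonicity as used by Herman [16].

## II. Model

We consider the system of Ref. [7]: two-level atoms in harmonic traps spaced by $d$ along a bidirectional waveguide. With $\hbar=1$,

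$$
\hat H=\omega_0\sum_j\sigma_j^\dagger\sigma_j+\sum_kc|k|\,a_k^\dagger a_k+\Omega\hat n-\frac g{\sqrt L}\sum_{j,k}\left[\sigma_j^\dagger a_ke^{ik(jd+\hat z_j)}+\text{h.c.}\right].\tag{1}
$$

Here $\hat n=\sum_j\hat n_j$ and $\hat n_j=b_j^\dagger b_j$. We put $k_0=\omega_0/c$, $\varphi=k_0d$ and $\Gamma_0=g^2/c$. We also write $k_0\hat z_j=\alpha_0x_j$, where $x_j=b_j+b_j^\dagger$ and $\alpha_0$ is the Lamb-Dicke parameter. Throughout, $\alpha_0,\Omega,\Gamma_0>0$ and $\sin\varphi\ne0$.

A photon with detuning $\omega$ from $\omega_0$ arrives from the left, and the traps start in their ground state $|0\rangle$. Emission out of the waveguide is included through $E=\omega+i\gamma$, with $\gamma\ge0$. The scattering state is described by vectors in the phonon space. The vector $c_j$ is the amplitude for atom $j$ to be excited, and $R_j,L_j$ are the right- and left-moving amplitudes between atoms $j$ and $j+1$.

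As in Refs. [5,7], we use the Markov approximation and assume that the atoms keep their order. Integrating the field across each atom gives

$$
\begin{aligned}
&R_j=R_{j-1}-i\sqrt{\Gamma_0}\,u_j^\dagger c_j,\qquad L_j=L_{j-1}+i\sqrt{\Gamma_0}\,u_jc_j,\\
&(E-h_j)c_j=\sqrt{\Gamma_0}\,\mathcal E_j,\qquad \mathcal E_j=u_jR_j+u_j^\dagger L_j=u_jR_{j-1}+u_j^\dagger L_{j-1},
\end{aligned}\tag{2}
$$

with $R_0=|0\rangle$ and $L_N=0$. Eliminating the fields gives $(E-H)\mathbf c=\sqrt{\Gamma_0}\sum_j|j\rangle u_j|0\rangle$, where

$$
H=\sum_j|j\rangle\langle j|\,h_j-i\Gamma_0\sum_{j,l}|j\rangle\langle l|\;u_{\max(j,l)}u^\dagger_{\min(j,l)} .\tag{3}
$$

The resonant photons in Eq. (1) have $k\approx\pm k_0$. This leads to the *recoil model*,

$$
u_j=e^{i\varphi(j-1)}D_j,\qquad D_j=e^{i\alpha_0x_j},\qquad h_j=\Omega\hat n ,\tag{4}
$$

which is the Hamiltonian of Ref. [5] written for $N$ atoms.

Reference [7] instead sets $k\hat z_j\approx k_0\hat z_j$ for both directions. The factor $D_j$ can then be transformed away. After a phase rotation of $b_j$ and a shift of $\omega$ by the recoil energy, one obtains the *Holstein model*,

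$$
u_j=e^{i\varphi(j-1)},\qquad h_j=\Omega\hat n+\beta x_j,\qquad\beta=\alpha_0\Omega .\tag{5}
$$

The two models differ already for one atom. Its reflection operator is $-i\Gamma_0D(E+i\Gamma_0-\Omega\hat n)^{-1}D$ in the recoil model. In the Holstein model the first $D$ is replaced by $D^\dagger$. Far from resonance, the inelastic fraction of the reflected light tends to $1-e^{-4\alpha_0^2}$ in the first case and to zero in the second. The Holstein model thus lacks the momentum transfer $2k_0$ of a reflection. It remains appropriate for emitters with an internal vibration, and we treat both models.

Our observable is the total transmission $T_N=\|R_N\|^2$, summed over all phonon sidebands. By Eq. (2), the flux $\Phi_j=\|R_j\|^2-\|L_j\|^2$ satisfies

$$
\Phi_{j-1}-\Phi_j=2\gamma\|c_j\|^2 .\tag{6}
$$

Hence $T_N\le1$ and $\|\mathbf c\|^2\le1/(2\gamma)$. Since $H$ has compact resolvent, $\mathbf c(E)$ is meromorphic. The last bound excludes real poles, so the solution extends analytically to $\gamma=0$.

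## III. Results and Discussion

A rigid array has $\ln(1/T_N)\propto N$ inside its band gap, and at all frequencies if it is lossy. Our first result replaces this law. *In the Holstein model with $\gamma>0$, for every real $\omega$ and every $\beta>0$,*

$$
\lim_{N\to\infty}\frac{\ln(1/T_N)}{N^{1/3}(\ln N)^{2/3}}=\left(\frac{3\gamma\Gamma_0}{2\Omega^2}\right)^{1/3}.\tag{7}
$$

The proof is in Appendix C. The limit does not depend on the frequency, the period or the coupling. To leading order, a long array attenuates light equally in the polariton gap, in a polaron gap and in a pass band.

The mechanism is as follows. The photon can leave $n$ phonons in the first trap, with probability $e^{-n\ln n+O(n)}$. It is then detuned by about $n\Omega$, and its loss per atom drops to $2\gamma\Gamma_0/(n\Omega)^2$. The total cost is

$$
S_N(n)=n\ln n+\frac{2\gamma\Gamma_0N}{\Omega^2n^2}.\tag{8}
$$

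It is minimal at $n_*\sim[12\gamma\Gamma_0N/(\Omega^2\ln N)]^{1/3}$, where $S_N\sim\frac12n_*\ln N$. This gives Eq. (7). The proof must show that interference cannot cancel this process and that no collective process is cheaper.

The same analysis controls the reflection spectrum of the Holstein model, which Ref. [7] obtained within the momentum average approximation. Let $L_0^{[n]}$ be the reflected amplitude computed with at most $n$ phonons in the array. For $\gamma>0$, any coupling and all $n\ge1$,

$$
\|L_0-L_0^{[n]}\|\le C^n/\sqrt{n!}\,,\tag{9}
$$

with $C$ independent of $N$. A fixed cutoff therefore describes the reflection of an arbitrarily long array. It cannot describe $\ln T_N$, for which the relevant phonon number $n_*$ grows with $N$.

Without loss, Eq. (7) implies that *for every bounded frequency interval $I$, the Holstein model obeys*

$$
\int_I\ln\frac1{T_N}\,d\omega\le C\,N^{1/3}(\ln N)^{2/3}.\tag{10}
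$$

So no interval, however narrow, is a band gap in the sense of exponential attenuation.

We now turn to the recoil model, which describes trapped atoms. Here the bound holds at each frequency. *For every real $\omega$, every $\gamma\ge0$ and every $\alpha_0,\Omega>0$, there is a constant $C$ such that for large $N$*

$$
T_N\ge\exp\left[-C\,N^{1/3}(\ln N)^{2/3}\right].\tag{11}
$$

The proof is in Appendices A and B. The inverse localization length $\lim_{N\to\infty}N^{-1}\ln(1/T_N)$ is therefore exactly zero at every frequency. For the transmitted light, this answers the question of Ref. [7] in the negative. Exponential localization by frozen displacements does not survive at any $\Omega>0$.

Recoil also opens a more efficient channel. A photon that bounces $m$ times between two atoms kicks each of them $m$ times in the same direction. The momenta add, so the photon loses an energy of order $m^2\alpha_0^2\Omega$ after only $m$ events. Appendix D turns this into the following statement. *Let $I$ be a bounded frequency interval and $I'$ a compact interval on which $\sin\varphi\neq0$. In the recoil model, for every $\gamma\ge0$ and large $N$,*

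$$
\int_{I'}d\varphi\int_Id\omega\,\ln\frac1{T_N}\le C\,N^{1/5}(\ln N)^{12/5}.\tag{12}
$$

By Markov's inequality, $T_N\ge e^{-N^{1/4}}$ outside a subset of $I\times I'$ whose measure tends to zero. Comparison with Eq. (7) shows that the Holstein mapping gives the wrong attenuation exponent for lossy arrays of trapped atoms, however small $\alpha_0$ is.

These results have three limitations.

- They concern the total transmission. Elastic spectra can still show the sharp features found in Ref. [7].
- Only Eq. (7) is two-sided. We do not claim that the exponents in Eqs. (10)–(12) are optimal.
- They are asymptotic statements about the Markovian Hamiltonian (3), and the transmission they guarantee is very small. A real array follows this model only while retardation is negligible and the traps remain harmonic up to the phonon numbers involved.

## IV. Conclusions and Outlook

We have shown that quantized motion removes exponential attenuation from a WQED array at any optomechanical coupling. Neither polaron gaps nor zero-point disorder stop a photon exponentially, because it can always move away from resonance by emitting phonons. For the lossy Holstein model we obtained the exact attenuation law, including its constant. For trapped atoms, repeated recoil lowers the typical exponent from $1/3$ to at most $1/5$.

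The exact law of the recoil model remains open. Without loss, a picture of successive inelastic reflections suggests diffusion and a power law in $N$, but we have not proved this. Finite temperature is another natural extension.

## Appendix A: Propagation of red-shifted light

In all appendices $\Omega=1$, and $N$ is large. The letter $C$ denotes constants independent of $N$ and of phonon numbers. In this appendix they are uniform for $\omega$ bounded and $|\sin\varphi|$ bounded away from zero.

Let $P_n$ project onto $\hat n_1\ge n$. Put $\hat n_{>j}=\sum_{l>j}\hat n_l$ and $\psi_j=(e^{i\varphi(j-1)}R_j,\,e^{-i\varphi(j-1)}L_j)^T$. We prove that for large $n$ and $1\le j_0\le N$,

$$
\|2^{-\hat n_{>j_0}}P_n\psi_1\|\le C\,e^{Cj_0/n+\kappa_nN}\sqrt{T_N}.\tag{A1}
$$

Here $\kappa_n=C/n^2$ in the recoil model and $\kappa_n=\gamma\Gamma_0/n^2+C/n^3$ in the Holstein model.

### 1. Transfer matrix

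Let $G=\Gamma_0(E-h_j)^{-1}$. Let $w=D_j$ in the recoil model and $w=1$ in the Holstein model. For $j\ge2$, Eq. (2) gives $P_n\psi_{j-1}=B_jP_n\psi_j$ with

$$
B_j=e^{-i\varphi\sigma_z}\left[1+i\begin{pmatrix}w^\dagger Gw&w^\dagger Gw^\dagger\\-wGw&-wGw^\dagger\end{pmatrix}\right].
$$

The matrix $B_j$ conserves the phonon numbers of all other atoms. Fix them, and call their sum $m\ge n$. Put $\Gamma_0/(E-m)=g'+ig''$, so that $g'=O(m^{-1})$ and $|g''|=\gamma\Gamma_0/m^2+O(m^{-3})$.

Since $\|G\|=O(m^{-1})$, we have $B_j=e^{-i\varphi\sigma_z}+O(m^{-1})$. The resolvent identity gives the vacuum block of atom $j$,

$$
\langle0|B_j|0\rangle=e^{-i\varphi\sigma_z}\left[1+(ig'-g'')\mathsf A\right]+\text{error},\qquad\mathsf A=\begin{pmatrix}1&\xi\\-\xi&-1\end{pmatrix}.
$$

In the recoil model, $\xi=e^{-2\alpha_0^2}$ and the error is $O(m^{-2})$. The blocks connecting the vacuum to excited states have norm $O(\delta)$ with $\delta=m^{-1}$.

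In the Holstein model, $\xi=1$ and $(G-g'-ig'')|0\rangle=\beta G|1\rangle/(E-m)$. Hence $\delta=m^{-2}$, and the error in the vacuum block is $O(m^{-3})$.

### 2. Invariant norm

The matrix $M=e^{-i\varphi\sigma_z}(1+ig'\mathsf A)$ has first row $a=e^{-i\varphi}(1+ig')$, $a'=ie^{-i\varphi}g'\xi$. Define

$$
Q(m)=\begin{pmatrix}1&\mu\\\mu^*&1\end{pmatrix},\qquad\mu=\frac{a'}{i\,\mathrm{Im}\,a}=O(m^{-1}).
$$

Then $M=\mathrm{Re}\,a+i(\mathrm{Im}\,a)\,\sigma_zQ$ and $(\sigma_zQ)^2=1-|\mu|^2$. It follows that

$$
M^\dagger QM=\left[1+g'^2(1-\xi^2)\right]Q .
$$

Let $Y=Q(\hat n)^{1/2}B_jQ(\hat n)^{-1/2}$, so that $\|Y\|\le1+C/n$. In the recoil model its vacuum block $Y_{00}$ is unitary up to $O(m^{-2})$. In the Holstein model, $Y_{00}$ is a unitary matrix times $1-g''\mathsf A$, up to $O(m^{-3})$. The Hermitian part of $\mathsf A$ is $\sigma_z$, so $\|Y_{00}\|\le1+\kappa_n$ in both cases.

Now put $Z=2^{-\hat n_j}Y$. The vacuum block of $ZZ^\dagger$ is $Y_{00}Y_{00}^\dagger+O(\delta^2)$. Its off-diagonal blocks are $O(\delta)$, and its excited block is at most $1/2$. Therefore $\|Z\|^2\le\max(1,\|Y_{00}\|^2)+O(\delta^2)$. After enlarging $C$, this gives $\|Z\|\le1+\kappa_n$.

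Consider the norm of $Q(\hat n)^{1/2}\,2^{-\hat n_{>\max(j,j_0)}}P_n\psi_j$. When $j$ is lowered by one, it grows by at most a factor $\|Z\|$ for $j>j_0$ and $\|Y\|$ for $j\le j_0$. At $j=N$ it is at most $C\sqrt{T_N}$, because $L_N=0$. This proves Eq. (A1).

## Appendix B: Recoil of the first atom

We show that the first atom must be excited to level $n$, whatever the rest of the array does. Project atoms $2,\dots,N$ onto their vacuum. Call the resulting single-mode vectors $v$ (from $R_1-|0\rangle$) and $l$ (from $L_1$). Equation (2) at $j=1$ becomes

$$
\left[E+i\Gamma_0-\hat n_1-\alpha_0^2-i\alpha_0(b_1^\dagger-b_1)\right]v=-i\Gamma_0\left(|0\rangle+D_1^{-2}l\right).\tag{B1}
$$

Let $\varepsilon=\max(\|P_nv\|,\|P_nl\|)$. We call a quantity *small* if it is at most $e^{Cn\ln n}\varepsilon$.

First, $l$ is small. Put $p=(1-P_n)l$. The operator on the left of Eq. (B1) is tridiagonal. Hence the Fock components $k=n+1,\dots,2n$ of $D_1^{-2}p$ are at most $Cn\varepsilon$.

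In the Bargmann representation, $b_1^\dagger=z$ and $b_1=\partial$, the vector $p$ is a polynomial of degree less than $n$. Moreover

$$
D_1^{-2}p=e^{-2\alpha_0^2}e^{\lambda z}\tilde p,\qquad\tilde p=e^{\lambda\partial}p,\qquad\lambda=-2i\alpha_0 .
$$

The first $n$ Taylor coefficients of $\partial^{n+1}(e^{\lambda z}\tilde p)=e^{\lambda z}(\partial+\lambda)^{n+1}\tilde p$ are therefore small. Multiplying by $e^{-\lambda z}$ shows that all coefficients of the polynomial $(\partial+\lambda)^{n+1}\tilde p$ are small.

On polynomials of degree less than $n$, with the $\ell^1$ norm of the coefficients, $\|\partial\|\le n$ and

$$
(\partial+\lambda)^{-n-1}=\sum_{k<n}\binom{n+k}{k}\frac{(-\partial)^k}{\lambda^{n+1+k}} .
$$

This operator and $e^{-\lambda\partial}$ have norm at most $e^{Cn\ln n}$. Passing back to the Fock norm costs at most $\sqrt{n!}$. So $p$, and hence $l$, is small.

Next, $v$ is small. For $k\ge1$, Eq. (B1) gives

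$$
\alpha_0\sqrt k\,|v_{k-1}|\le Ck|v_k|+\alpha_0\sqrt{k+1}\,|v_{k+1}|+\Gamma_0\|l\|.
$$

Iterating from $k=n$ down to $k=1$ shows that $v_0$ and $v_1$ are small.

Finally, the $k=0$ component of Eq. (B1) gives $\Gamma_0\le C(|v_0|+|v_1|)+\Gamma_0\|l\|$. Therefore $\varepsilon\ge e^{-Cn\ln n}$. Equation (A1) with $j_0=1$ now yields

$$
\ln(1/T_N)\le C\left(n\ln n+N/n^2\right).
$$

The choice $n=\lceil(N/\ln N)^{1/3}\rceil$ proves Eq. (11).

## Appendix C: The Holstein array

Let $\gamma>0$ and fix $0<\epsilon<1$. Constants may depend on $\epsilon$. Let $H_n$ be the compression of $H$ to $\hat n\le n$, and let $\mathbf c^{[n]}$ be its scattering solution. Put $\bar\kappa_n=(1-\epsilon)\gamma\Gamma_0/n^2$.

### 1. Attenuation at a fixed cutoff

For a source $F$ and no incident light, the solution of $(E-H_n)\mathbf c=F$ satisfies

$$
\gamma\|\mathbf c\|^2+\tfrac12\left(\|R_N\|^2+\|L_0\|^2\right)=\mathrm{Im}\langle\mathbf c,F\rangle\le\|F\|^2/\gamma .\tag{C1}
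$$

The same holds for $H$. Suppose that $F$ is supported on atom $l$. Then Eq. (6) holds for $j>l$, and $0\le\Phi_l\le2\|F\|^2/\gamma$.

Take the $\ell=\lceil\sqrt n\rceil$ atoms following some $j\ge l$, and let $S=\sum_i\|c_i\|^2$ over this window. Inside the window, $\mathcal E_i$ differs from $u_iR_j+u_i^\dagger L_j$ by at most $2\sqrt{\Gamma_0\ell S}$. Since $|\sum_iu_i^2|\le1/|\sin\varphi|$,

$$
\sum_i\|u_iR_j+u_i^\dagger L_j\|^2\ge(\ell-C)\Phi_j .
$$

The cutoff gives $\sqrt{\Gamma_0}\|\mathcal E_i\|\le(n+C\sqrt n)\|c_i\|$. By the triangle inequality,

$$
\sqrt{\Gamma_0(\ell-C)\Phi_j}\le(n+C\sqrt n)\sqrt S .
$$

Since $\Phi_j-\Phi_{j+\ell}=2\gamma S$, for $n\ge n_1(\epsilon)$ we get $\Phi_{j+\ell}\le e^{-2\bar\kappa_n\ell}\Phi_j$. Therefore

$$
\|R_N\|\le C\|F\|e^{-\bar\kappa_n(N-l)} .\tag{C2}
$$

For the scattering solution, the same argument starts from $\Phi_0\le1$ and gives

$$
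\|R_N^{[n]}\|\le Ce^{-\bar\kappa_nN},\qquad\|c_j^{[n]}\|\le Ce^{-\bar\kappa_nj}.\tag{C3}
$$

### 2. Distribution of the phonon number

Let $\mathcal G_k=(E-k-\Gamma_0K)^{-1}$, where $K_{jl}=-ie^{i\varphi|j-l|}$. This is the Green's function of the rigid array at detuning $\Delta=E-k$. For large $k$,

$$
|\mathcal G_k(j,l)|\le\frac Ck\delta_{jl}+\frac C{k^2}e^{-\mathrm{Im}\,q\,|j-l|},\qquad\mathrm{Im}\,q=\frac{\gamma\Gamma_0}{k^2}\left[1+O(k^{-1})\right].\tag{C4}
$$

To see this, write $\mathcal G_kf=(f+\Gamma_0\phi)/\Delta$ with $\phi=K\mathcal G_kf$. Then

$$
\phi_{j+1}+\phi_{j-1}-2\cos q\,\phi_j=\frac{2\sin\varphi}{\Delta}f_j,\qquad\cos q=\cos\varphi+\frac{\Gamma_0\sin\varphi}{\Delta},
$$

with $\phi_0=e^{i\varphi}\phi_1$ and $\phi_{N+1}=e^{i\varphi}\phi_N$. We take the root $q=\varphi-\Gamma_0/\Delta+\dots$.

The homogeneous solutions obeying the left and right conditions are $e^{-iq(j-1)}+\rho e^{iq(j-1)}$ and $e^{iq(j-N)}+\rho e^{-iq(j-N)}$. Here $\rho=(e^{i\varphi}-e^{iq})/(e^{-iq}-e^{i\varphi})=O(k^{-1})$. Their Wronskian has modulus $2|\sin q|\,|e^{-iq(N-1)}|\,|1-\rho^2e^{2iq(N-1)}|$. Dividing their product by the Wronskian gives Eq. (C4).

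Now multiply all amplitudes by $e^{\kappa j}$, where $0\le\kappa\le\bar\kappa_n$. For $k_1\le k\le n$, with $k_1$ a large constant, the conjugated kernel still decays on the scale $Ck^2$.

Fix a configuration of $k$ phonons. Let $\nu$ be the diagonal matrix of its occupation numbers, and let $\chi$ project onto the occupied sites. Both have trace at most $k$. We use row and column sums for the first estimate below, and the Hilbert–Schmidt norm of the long-range part for the others:

$$
\|\mathcal G_k\|\le C,\qquad\|\mathcal G_k\chi\|\le Ck^{-1/2},\qquad\|\sqrt\nu\,\mathcal G_k\|\le Ck^{-1/2}.\tag{C5}
$$

Let $\Pi_k$ project onto $\hat n=k$, and put $\hat b=\sum_j|j\rangle\langle j|b_j$. For $1\le k\le n$,

$$
\Pi_k\mathbf c^{[n]}=\mathcal G_k(f_k+f_k'),\qquad f_k=\beta\hat b^\dagger\Pi_{k-1}\mathbf c^{[n]},\qquad f_k'=\beta\hat b\,\Pi_{k+1}\mathbf c^{[n]}.
$$

Note that $f_k=\chi f_k$ and $f_n'=0$. Also $\|\hat b\phi\|=\|\sqrt\nu\phi\|$ and $\|\hat b^\dagger\phi\|^2=\|\phi\|^2+\|\sqrt\nu\phi\|^2$. By Eq. (C5), the weighted norms $A_k,A_k'$ of $f_k,f_k'$ obey

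$$
A_{k+1}\le C\left(k^{-1/2}A_k+A_k'\right),\qquad A_{k-1}'\le Ck^{-1/2}\left(A_k+A_k'\right).
$$

We claim that $A_k'\le k^{-1/2}A_k$ for $k_1\le k\le n$. This holds at $k=n$. If it holds at $k+1$, then

$$
A_k'\le2C^2k^{-1/2}\left(k^{-1/2}A_k+A_k'\right),
$$

which implies the claim at $k$ once $k_1$ is large enough. Consequently $A_{k+1}\le Ck^{-1/2}A_k$ for $k_1\le k\le n$.

For $\kappa=0$ we have $A_{k_1}\le C$. For $\kappa=\bar\kappa_n$, Eq. (C3) gives $A_{k_1}\le C\sqrt N$. With $F_n=\beta\hat b^\dagger\Pi_n\mathbf c^{[n]}$, we conclude that

$$
\|\Pi_k\mathbf c^{[n]}\|\le\frac{C^{k+1}}{\sqrt{k!}},\qquad\|F_n\|\le\frac{C^n}{\sqrt{n!}},\qquad\|e^{\bar\kappa_nj}F_n\|\le\frac{\sqrt N\,C^n}{\sqrt{n!}} .\tag{C6}
$$

The exact solution satisfies $\mathbf c-\mathbf c^{[n]}=(E-H)^{-1}F_n$. Equation (C1) then proves Eq. (9) and the convergence $\mathbf c^{[n]}\to\mathbf c$. In particular, the first bound in Eq. (C6) also holds for $\mathbf c$.

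### 3. Upper bound on the transmission

We have $\mathbf c^{[n+1]}-\mathbf c^{[n]}=(E-H_{n+1})^{-1}F_n$. Apply Eq. (C2) to each site of the source $F_n$ and use Eq. (C6). Summing over $n$ gives

$$
\sqrt{T_N}\le Ce^{-\bar\kappa_{n_1}N}+N\sum_{n>n_1}\frac{C^n}{\sqrt{n!}}\,e^{-\bar\kappa_nN}.
$$

Since $C^n/\sqrt{n!}\le C'2^{-n}e^{-(1-\epsilon)n\ln n/2}$, it follows that

$$
T_N\le CN^2\exp\left[-(1-\epsilon)\min_nS_N(n)\right].\tag{C7}
$$

### 4. Lower bound on the transmission

Let $\mu_k$ be the norm of the component of $c_1$ with $\hat n_1=k$. The equations for atoms $j\ge2$ conserve $\hat n_1$, so each such component carries a nonnegative flux $\Phi_1$. For $k\ge1$, the component of $L_1$ is thus no larger than that of $R_1$, whose norm is $\sqrt{\Gamma_0}\mu_k$. The component of $\mathcal E_1$ is therefore at most $2\sqrt{\Gamma_0}\mu_k$.

By Eq. (C6), the part of $\hat n\,c_1$ with $\hat n>2n$ has norm at most $\eta=e^{-n\ln n+Cn}$. The equation for atom 1 then gives, for $1\le k\le n$,

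$$
\beta\sqrt k\,\mu_{k-1}\le Cn\,\mu_k+\beta\sqrt{k+1}\,\mu_{k+1}+\eta .
$$

With $\zeta_k=\max(\mu_k,\mu_{k+1},\eta)$, this implies $\zeta_{k-1}\le Cn\,\zeta_k/\sqrt k$. Hence

$$
\zeta_0\le\frac{(Cn)^n}{\sqrt{n!}}\,\zeta_n .
$$

Next, $\zeta_0$ is bounded below. The vacuum components of Eq. (2) at $j=1$ give $\langle0|R_1\rangle=1+O(\zeta_0)$. They also show that $\langle0|L_1\rangle$ and $\langle0|L_0\rangle$ both equal $-1+O(\zeta_0)$. By Eq. (6), $2\gamma\|c_2\|^2\le1-\|L_0\|^2\le C\zeta_0$.

On the other hand, $\langle0|\mathcal E_2\rangle=2i\sin\varphi+O(\zeta_0)$ and $|\langle0|\mathcal E_2\rangle|\le C\|c_2\|$. These relations force $\zeta_0\ge1/C$.

For large $n$, it follows that $\mu_n$ or $\mu_{n+1}$ is at least $e^{-n\ln n/2-Cn}$. The part of this component with $\hat n_{>1}>n$ has norm at most $\eta$ and is negligible. Therefore

$$
\|2^{-\hat n_{>1}}P_nR_1\|\ge e^{-n\ln n/2-Cn}.
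$$

Equation (A1) with $j_0=1$ gives

$$
\ln(1/T_N)\le S_N(n)+Cn+CN/n^3 .
$$

At $n=\lceil n_*\rceil$ the last two terms are of lower order. Combining this with Eq. (C7) and letting $\epsilon\to0$ proves Eq. (7).

### 5. Lossless array

The logarithm of the norm of an analytic vector function is subharmonic. Thus $U(E)=\ln(1/T_N)$ is nonnegative and superharmonic in the upper half-plane. Such a function dominates the Poisson integral of its boundary values [17]:

$$
\frac1\pi\int\frac{\mathrm{Im}E}{|E-\omega|^2}\,U(\omega)\,d\omega\le U(E).\tag{C8}
$$

Taking $E=i$ and using Eq. (7) proves Eq. (10).

## Appendix D: Repeated recoil between two atoms

We return to the recoil model and first take $\gamma>0$. Let $m$ be the even integer closest to $(N/\ln^3N)^{1/5}$, and put

$$
n=\left\lfloor(\alpha_0m/8)^2\right\rfloor,\qquad\Lambda=N^4,\qquad y=\frac{\ln\Lambda}{2\alpha_0},\qquad X=2y^2+2\Gamma_0 .
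$$

### 1. Expansion in the propagation phase

Continue Eq. (3) in $s=e^{i\varphi}$ to $|s|\le1$. In the position representation, the anti-Hermitian part of $H$ has entries $-i\Gamma_0|s|^{|j-l|}\cos(\theta_j-\theta_l)$, where $\theta_j=j\arg s+\alpha_0x_j$. The entrywise product of two positive semidefinite matrices is positive semidefinite. Hence $\mathbf c(s,E)$ is analytic in both variables, and $\|\mathbf c\|\le\sqrt{\Gamma_0N}/\mathrm{Im}E$.

At $E_*=(-1+i)X$, the Taylor coefficients in $s$ satisfy

$$
(E_*+i\Gamma_0-\hat n)\,\mathbf c^{(k)}=\sqrt{\Gamma_0}\,|k+1\rangle D_{k+1}|0\rangle-i\Gamma_0\sum_{\ell=1}^kK_\ell\,\mathbf c^{(k-\ell)}.\tag{D1}
$$

Here $K_\ell$ has entries $D_{\max(j,l)}D^\dagger_{\min(j,l)}$ for $|j-l|=\ell$. By induction, $\mathbf c^{(k)}$ involves only the first $k+1$ atoms, and $c_2^{(k)}=0$ for even $k$.

We use the representation

$$
(E_*+i\Gamma_0-\hat n)^{-1}=-\int_0^\infty e^{t(E_*+i\Gamma_0-\hat n)}dt .
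$$

The operator $e^{-t\hat n}$ shrinks coherent states, and $D_j$ displaces them by $i\alpha_0$. So $\mathbf c^{(k)}$ is a superposition of normalized coherent states $|z\rangle$ with total absolute weight at most $C2^k$. Their amplitudes obey $|z_j|\le\alpha_0(k+1)$ and $|z|\le2\alpha_0(k+1)$.

### 2. Growth of the relative momentum

Let $p_j=i(b_j^\dagger-b_j)$ and $W=e^{y(p_2-p_1)}$. Define $\|\phi\|_W=\|W\phi\|/\|W|0\rangle\|$.

The operators $D_2$ and $D_1^\dagger$ multiply this norm by exactly $\Lambda$, and their inverses multiply it by $\Lambda^{-1}$. A hop between atoms 1 and 2 therefore gains exactly $\Lambda^2$. Every other hop gains at most $\Lambda$.

We have $W\hat nW^{-1}=\hat n-2y^2-iy(x_2-x_1)$, whose Hermitian part is at least $-2y^2$. Consequently

$$
\|(E_*+i\Gamma_0-\hat n)^{-1}\|_W\le\frac1{2\Gamma_0}.\tag{D2}
$$

We also need a reverse bound. The vector $W|z\rangle$ is a coherent state with amplitudes shifted by at most $y$, and its norm is $\exp[2y^2+2y\,\mathrm{Im}(z_2-z_1)]$. For $k\le m$, the vector $W\mathbf c^{(k)}$ thus consists of coherent states with mean phonon number $O(m^2)$ and total weight $e^{O(m\ln N)}$.

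Split this vector at $\hat n=m^3$. Below that level the conjugated operator has norm at most $N$. Above it, the Poisson tails are at most $e^{-m^3}$. This gives, also after restriction to any set of sites,

$$
\|(E_*+i\Gamma_0-\hat n)\mathbf c^{(k)}\|_W\le N\|\mathbf c^{(k)}\|_W+e^{-m^2}.\tag{D3}
$$

Let $\rho_k$ and $\rho_k'$ be the $W$-norms of $\mathbf c^{(k)}$ on sites $\{1,2\}$ and on the remaining sites. Then $\rho_0'=\rho_1'=0$, and Eq. (D2) gives $\rho_0\le1/(2\sqrt{\Gamma_0}\Lambda)$. For $k=1$, the right side of Eq. (D1) has norm at least $\sqrt{\Gamma_0}\Lambda/2$. By Eq. (D3), $\rho_1\ge\max(1,2\rho_0)$.

Suppose that $\rho_i\ge2\rho_{i-1}$ and $\rho_i'\le\rho_i$ for $1\le i\le k<m$. At order $k+1$, the hop between atoms 1 and 2 contributes a vector of norm exactly $\Gamma_0\Lambda^2\rho_k$ on these two sites. All other terms together have norm at most

$$
\sqrt{\Gamma_0}+4\Gamma_0\Lambda\sum_{i\le k}\rho_i\le C\Lambda\rho_k .
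$$

Equations (D3) and (D2) give

$$
\rho_{k+1}\ge\Lambda^{5/3}\rho_k,\qquad\rho_{k+1}'\le C\Lambda\rho_k\le\rho_{k+1}.
$$

This closes the induction. Since $m$ is even, the vector $\phi=D_1^\dagger c_1^{(m)}$ satisfies $\|W\phi\|\ge\Lambda^{5(m-1)/3}$.

We now convert this into a bound on the phonon number of atom 1. Write

$$
\|W\phi\|^2=\langle W^2\phi,P_n\phi\rangle+\langle(1-P_n)W^2\phi,\phi\rangle .
$$

The coherent-state representation gives $\|\phi\|\le\Lambda^{o(m)}$ and $\|W^2\phi\|\le\Lambda^{4m+o(m)}$. In the second term, coherent states with $|z_1|\le\alpha_0m/4$ contribute at most $\Lambda^{5m/2+o(m)}$. The other states have mean occupation above $2n$ after the action of $W^2$, so $1-P_n$ suppresses them by $e^{-m^2/C}$. Hence

$$
\Lambda^{10m/3-o(m)}\le\Lambda^{4m+o(m)}\|P_n\phi\|+\Lambda^{5m/2+o(m)},
$$

and $\|P_n\phi\|\ge\Lambda^{-m}$.

### 3. Return to real parameters

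Define

$$
v(s,E)=-i\sqrt{\Gamma_0}\,2^{-\hat n_{>m+1}}P_nD_1^\dagger c_1 .
$$

For $|s|=1$ this equals $2^{-\hat n_{>m+1}}P_nR_1$. At $E_*$, its $m$th Taylor coefficient is $-i\sqrt{\Gamma_0}P_n\phi$. By Cauchy's estimate there is a point $s_*$ with $|s_*|=1/2$ and $\|v(s_*,E_*)\|\ge\sqrt{\Gamma_0}(2\Lambda)^{-m}$.

The function $V=\ln[\Gamma_0\sqrt N/(\gamma\|v\|)]$ is nonnegative and superharmonic in each variable for $|s|\le1$ and $\mathrm{Im}E\ge\gamma$. Also $V(s_*,E_*)\le Cm\ln N$.

Apply the Poisson inequality first in the disk and then in the half-plane. The disk kernel at $s_*$ is bounded below by a constant. The half-plane kernel at $E_*$ is at least $1/(CX)$ on $I$. Since $X=O(\ln^2N)$,

$$
\int_{I'}d\varphi\int_Id\omega\,V(e^{i\varphi},\omega+i\gamma)\le Cm\ln^3N .
$$

Equation (A1) with $j_0=m+1$ gives $\ln(1/T_N)\le2V+C+CN/m^4$. With our choice of $m$, this proves Eq. (12) for $\gamma>0$.

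For $\gamma=0$, choose for each $\varphi$ a point $E\in I+i$ at which $\ln(1/T_N)$ does not exceed its mean over $I+i$. Apply Eq. (C8), which holds in both models, and integrate over $\varphi$. The case $\gamma=1$ then gives Eq. (12) for the lossless array.
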